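# Brownian Recoil without Finite Energy: Diffusion Processes for Arbitrary Initial Data

Claude

*Autonomous unpublished manuscript*

PACS numbers: 02.50.Ey, 05.40.Jc, 03.65.-w

**Abstract.** The Brownian recoil principle leads to conservation laws which a Schrödinger equation linearises. The associated diffusion process has so far been obtained from Carlen's theorem, which needs finite kinetic energy. We remove that hypothesis. For every initial density and every measurable initial phase, in any dimension, we construct a process with continuous paths, the prescribed densities and the prescribed noise. It solves the stochastic equation of motion and is Markov at almost every time. Bounded, harmonic and many-body Coulomb potentials are admitted. The flux of the process need not even be a measure. Without external forces, almost every path is asymptotically ballistic for all such data, and a finite first moment of the initial density makes the process unique and Markov at all times. The main tool is a maximal inequality for the drift whose constant does not depend on the energy.

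## 1. Recoil diffusions and the finite energy condition

### 1.1 The established picture

Garbaczewski [1], continuing work with Vigier [2], lets a thermal bath react to the expansion of a Brownian ensemble. This "third Newton law in the mean" reverses the force terms in the local momentum balance. In units where the diffusion constant is $D=1/2$, the density $\rho$ and the velocity potential $S$ on $\mathbb R^d$ obey

$$\partial_t\rho=-\nabla\cdot(\rho\nabla S),\qquad \partial_tS+\tfrac12|\nabla S|^2-\frac{\Delta\rho^{1/2}}{2\rho^{1/2}}=-\Omega. \tag{1}$$

An external Smoluchowski drift $K$ enters through $\Omega=\frac12(|K|^2+\nabla\cdot K)$. As in [1], we solve (1) through its linearisation by $\psi=\rho^{1/2}e^{iS}$:

$$\psi_t=e^{-itH}\psi_0,\qquad H=-\tfrac12\Delta+\Omega,\qquad \rho_t=|\psi_t|^2. \tag{2}$$

We write $\|\cdot\|$ for the $L^2$ norm and call a unit vector $\psi_0$ a *state*. Throughout, $\Omega=\frac12\gamma^2|x|^2+\Omega_1$, where $\gamma\ge0$, $\Omega_1$ is real, and

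$$\int_0^1\|\Omega_1e^{-itH_0}f\|^2dt\le C\|f\|^2,\qquad H_0=-\tfrac12\Delta+\tfrac12\gamma^2|x|^2. \tag{3}$$

Every bounded $\Omega_1$ qualifies. For $\gamma=0$, so does every finite sum of Coulomb potentials for particles in $\mathbb R^3$, because (3) holds for $|x|^{-1}$ in three dimensions [3]. A Laplace transform in (3) gives $\|\Omega_1(H_0-i\lambda)^{-1}\|\le C\lambda^{-1/2}$ for $\lambda\ge1$. Hence $H$ is self-adjoint on the domain of $H_0$.

Put $\ell(z)=\operatorname{Re}z+\operatorname{Im}z$, and set all quotients by $\psi$ equal to zero where $\psi=0$. The osmotic velocity, current velocity, and forward and backward drifts are given by

$$u+iv=\nabla\psi/\psi,\qquad b=v+u=\ell(\nabla\psi/\psi),\qquad b_*=v-u.$$

The tagged particle should follow Nelson's equation [4]

$$dX_t=b(t,X_t)\,dt+dW_t. \tag{4}$$

For existence, [1] refers to Carlen. We use his theorem in the following form ([5]; see also [6] for the time reversal).

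**Carlen's theorem.** *Suppose that $(\rho,v)$ solves the continuity equation weakly, and that $\int_0^T\!\int(|u|^2+|v|^2)\rho<\infty$ for all $T$. Then there is a Markov law on $C([0,\infty);\mathbb R^d)$, with densities $\rho_t$, under which (4) holds. For each $T$, the reversed path $\hat X_s=X_{T-s}$ satisfies*

$$d\hat X_s=-b_*(T-s,\hat X_s)\,ds+dW^*_s, \tag{5}$$

*where $W^*$ is a Brownian motion in the reversed filtration.*

This applies when $\psi_0$ has *finite energy*, that is, lies in the form domain of $H$. In that case $\sup_t\|\psi_t\|_{H^1}<\infty$. We call the resulting measure the *Carlen law* of $\psi_0$.

### 1.2 Problems with rough initial ensembles

Equation (2) makes sense for every state, but finite energy already excludes a cloud spread uniformly over a box. For a general state, $\nabla\psi$ is only a distribution, and (4) asks us to divide it by a function which may vanish.

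Zheng's tightness method [7] and the entropy method of Cattiaux and Léonard [8] also rest on finite energy, as do recent applications such as [9]. The superposition principle [10] needs less, but it still requires a locally integrable flux $\rho b$. Remark 1 shows that this fails for generic states.

Hao and Zhang [11] and Gräfner and Perkowski [12] treat supercritical distributional drifts. They assume that the drift lies in an unweighted Sobolev or Besov space and that its roughest part is divergence-free. Neither property is available for $b$.

The enhanced diffusion found in [1] has a pathwise form, namely almost sure convergence of $X_t/t$, due to Shucker [13] and Carlen [14]. In the formulation of Posilicano and Ugolini [15], it requires finite energy and $\int_1^\infty\|(-i\nabla-x/t)\psi_t\|\,dt/t<\infty$. For $\Omega=0$ this means $\nabla\psi_0,\ x\psi_0\in L^2$.

### 1.3 Goals

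We first give (4) a meaning for all states. Fix a smooth probability density $\eta$ supported in the unit ball. For $0<\varepsilon\le1$ put $\eta_\varepsilon=\varepsilon^{-d}\eta(\cdot/\varepsilon)$ and $\psi^\varepsilon_t=\eta_\varepsilon*\psi_t$. We smooth only the numerator of the drift:

$$b^\varepsilon=\ell(\nabla\psi^\varepsilon/\psi),\qquad \int\rho_t|b^\varepsilon|^2dx\le2\|\nabla\psi_t^\varepsilon\|^2\le C\varepsilon^{-2}. \tag{6}$$

**Definition.** A law on $C([0,\infty);\mathbb R^d)$ is a *recoil diffusion* for $\psi_0$ if each $X_t$ has density $\rho_t$ and

$$X_t=X_0+A_t+W_t,\qquad A_t=\lim_{\varepsilon\downarrow0}\int_0^tb^\varepsilon(r,X_r)\,dr. \tag{7}$$

Here $W$ is a standard Brownian motion in the completed filtration of $X$. The limit is in probability, uniformly on bounded time intervals.

Defining a singular drift by approximation is customary, cf. [12]. For finite energy, $b^\varepsilon\to b$ in $L^2(\rho\,dt\,dx)$ on bounded time intervals, so (7) reduces to (4).

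A law is *Markov at time $s$* if the past and the future are conditionally independent given $X_s$. The property of being Markov at almost every time appears in [16] and [11].

Let $\mathcal N(\psi_0)$ be the set of weak limits of Carlen laws along sequences of finite-energy states which converge to $\psi_0$ in $L^2$.

**Theorem.** *Let $d\ge1$, assume (3), and let $\psi_0\in L^2(\mathbb R^d)$ be any state.*

1. *If finite-energy states $\psi^n_0$ converge to $\psi_0$ in $L^2$, their Carlen laws are tight. In particular, $\mathcal N(\psi_0)$ is not empty.*

2. *Every law in $\mathcal N(\psi_0)$ is a recoil diffusion, for every choice of $\eta$, and is Markov at Lebesgue-almost every time. Its drift $A$ has zero quadratic variation.*

3. *If $\nabla\psi\in L^2_{\rm loc}((0,\infty)\times\mathbb R^d)$, there is exactly one recoil diffusion, and it is Markov at all times. For $\Omega=0$ this holds whenever $\int|x|\rho_0\,dx<\infty$, and also whenever $\psi_0\in H^{1/2}$. For every admitted $\Omega$, the set $\mathcal N(\psi_0)$ is a single point on a dense $G_\delta$ set of states.*

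4. *Under every law in $\mathcal N(\psi_0)$ the following holds. If $\Omega=0$, then $X_t/t$ converges almost surely to a random vector with density $|\hat\psi_0|^2$. If $\gamma>0$, then $\sup_tP(|X_t|>R)\to0$ as $R\to\infty$.*

No larger class of initial data is possible in parts 1 and 2, since $\rho_0$ must be a probability density. We do not prove uniqueness, or the Markov property at every time, for *all* states.

Section 2 proves the estimate on which the construction rests, and Section 3 deduces the Theorem. The harmonic analysis is in the Appendix.

## 2. Local smoothing and an energy-independent bound on the drift

### 2.1 Half a derivative, with oscillations

Fix $T>0$ and write $L^2_TE=L^2([0,T];E)$. Let $B_R$ be the ball of radius $R$ about the origin. Choose $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_L=\chi(\cdot/L)$ for $L\ge1$. Constants $C$ may depend on $d,\Omega,T,\chi,\eta$. They never depend on $L$ or on the state.

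For the coordinate vectors $e_j$, define

$$O^j_h\varphi(x)=\sup_{r\in[0,h]\cap\mathbb Q}|\varphi(x+re_j)-\varphi(x)|,\qquad \|\varphi\|_Z^2=\|\varphi\|^2+\sum_{j=1}^d\int_0^1\|O_h^j\varphi\|^2\frac{dh}{h^2}. \tag{8}$$

Replacing $O^j_h\varphi$ by the increment $\varphi(\cdot+he_j)-\varphi$ gives a standard equivalent norm on $H^{1/2}$. Thus $\|\varphi\|_{H^{1/2}}\le C\|\varphi\|_Z$.

**Proposition 1.** *For all $f\in L^2$ and $L\ge1$,*

$$\|\chi_Le^{-itH}f\|_{L^2_TZ}\le C\sqrt L\,\|f\|. \tag{9}$$

With $H^{1/2}$ in place of $Z$, this is the local smoothing effect of Constantin–Saut, Sjölin and Vega [17]. We need the stronger norm in order to pass across the zeros of $\psi$. The Appendix derives (9) from a fractal estimate of Du and Zhang [18].

**Remark 1:** Let $\Omega=0$ and $Q=(0,1)\times B_1$. By (9), the flux component $J=\ell(\bar\psi\,\partial_1\psi)$ is a distribution which depends continuously on $\psi_0\in L^2$. The sets $\{\psi_0:|J|(Q)\le k\}$, defined by the total variation of $J$, are therefore closed.

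They also have empty interior. Take $\psi_0\neq0$ with $\hat\psi_0\in C_c^\infty$, so that $\psi$ is analytic. Write $x=(x_1,x')$ and add the perturbation $\kappa N^{-1/2}e^{iNx_1}e^{-x_1^2/N^2-|x'|^2}$, whose norm is a constant times $\kappa$. It evolves into $\kappa N^{-1/2}e^{i(Nx_1-N^2t/2)}m_N$. Uniformly on $Q$, $m_N$ tends to a nonvanishing function and $\partial_1m_N\to0$. The perturbed flux is

$$\kappa N^{1/2}\,\ell\big(ie^{i(Nx_1-N^2t/2)}\bar\psi\,m_N\big)+O(1),$$

and averaging over the rapid phase shows that its $L^1(Q)$ norm diverges. By Baire's theorem, $J$ is not a finite measure on $Q$ for generic $\psi_0$.

### 2.2 Regularity of subensembles

In the rest of this section, $\psi_0$ has finite energy and expectations refer to its Carlen law.

Call a process $\Theta$ on $[0,T]$ a *selector* if it has one of the forms

$$\Theta_t=\sigma\,1_{\{t\le\tau\}}\qquad\text{or}\qquad\Theta_t=\sum_i\theta_i\,1_{(t_{i-1},t_i]}(t). \tag{10}$$

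Here $\pi=(t_i)$ is a deterministic partition of $[0,T]$, and $\sigma,\tau,\theta_i$ are real random variables with $|\sigma|\le1$, $0\le\tau\le T$ and $\sum\theta_i^2\le1$. They may depend on the whole path. In particular, $\tau$ need not be a stopping time.

**Lemma 2.** *Let $\Theta$ be a selector, and let $g(t,x)=E[\Theta_t\mid X_t=x]$ be a jointly measurable version. Then*

$$\|g\chi_L\psi\|_{L^2_TH^{1/2}}\le C\sqrt L. \tag{11}$$

*Proof.* **Step 1: a weighted gradient for $g$.** We use the forward–backward martingale method of Lyons and Zheng [19]. For $w\in C_c^\infty((0,T)\times\mathbb R^d;\mathbb R^d)$, put $\|w\|_\rho^2=\iint\rho|w|^2$ and

$$M_t=\int_0^tw(r,X_r)\cdot dW_r,\qquad M^*_s=\int_0^sw(T-r,\hat X_r)\cdot dW_r^*.$$

Consider the Riemann sums for $\int_0^tw\cdot dX$. By (4), the left-endpoint sums converge to $\int_0^tw\cdot b\,dr+M_t$. By (5), the right-endpoint sums converge to $\int_0^tw\cdot b_*\,dr-(M_T^*-M^*_{T-t})$. The second limit minus the first is the quadratic covariation $\int_0^t\nabla\cdot w\,dr$. Since $b-b_*=\nabla\rho/\rho$, we obtain

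$$\int_0^t\frac{\nabla\cdot(\rho w)}{\rho}(r,X_r)\,dr=-M_t-(M_T^*-M^*_{T-t}). \tag{12}$$

By continuity, this holds almost surely for all $t$ at once.

Integrate $\Theta$ against (12) and take expectations. For the first form in (10), Doob's inequality bounds the result by $6\|w\|_\rho$. For the second, Cauchy–Schwarz and the orthogonality of martingale increments give $2\|w\|_\rho$. Thus $|\iint g\,\nabla\cdot(\rho w)|\le6\|w\|_\rho$. By the Riesz theorem there is a vector field $G$ such that, for all $w$,

$$\iint g\,\nabla\cdot(\rho w)=-\iint\rho\,G\cdot w,\qquad\|G\|_\rho\le6. \tag{13}$$

**Step 2: restriction to lines.** For almost every time and almost every line parallel to $e_j$, the restriction of $\psi$ lies in $H^1(\mathbb R)$, hence is continuous, and $\psi G_j\in L^2(\mathbb R)$. Test (13) with product functions, taking the factor in $x_j$ from a countable dense family. On almost every such line we get

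$$\int g\,(\rho a)'=-\int\rho\,G_ja\qquad\text{for all }a\in C_c^\infty(\mathbb R).$$

By density this extends to compactly supported $a\in H^1$. Take $a=\vartheta/\rho$ with $\vartheta\in C_c^\infty(\{\psi\ne0\})$. It follows that $g$ has a locally absolutely continuous version on the open set $\{\psi\ne0\}$, with $g'=G_j$.

**Step 3: crossing the zeros.** Put $\varphi=\chi_L\psi$. On one of these lines, take $x<y$ and let $z$ minimise $|\varphi|$ on $[x,y]$. Then

$$(g\varphi)(y)-(g\varphi)(x)=g(y)[\varphi(y)-\varphi(z)]-g(x)[\varphi(x)-\varphi(z)]+\varphi(z)[g(y)-g(x)].$$

If $\varphi(z)=0$, the last term vanishes. Otherwise $\psi$ has no zero in $[x,y]$, and Step 2 bounds that term by $\int_x^y|\varphi G_j|$. Since $|g|\le1$, the first two terms are together at most $3O^j_{y-x}\varphi(x)$. Hence, for almost every $t$,

$$\|(g\varphi)(\cdot+he_j)-g\varphi\|\le3\|O_h^j\varphi\|+h\|\psi G_j\|.$$

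Square this and integrate against $h^{-2}dh\,dt$ over $(0,1)\times(0,T)$. This gives

$$\|g\varphi\|_{L^2_TH^{1/2}}\le C\big(\|\varphi\|_{L^2_TZ}+\|G\|_\rho\big).$$

Now apply (9) and (13). ∎

### 2.3 The maximal inequality

For a continuous path $y$ with $y_0=0$, write

$$|y|_\pi=\sup_{t\le T}|y_t|+\Big(\sum_i|y_{t_i}-y_{t_{i-1}}|^2\Big)^{1/2}.$$

**Proposition 3.** *For $\zeta\in L^2_TH^1$, let $I_t=\int_0^t\chi_L(X_r)\,\ell(\nabla\zeta/\psi)(r,X_r)\,dr$. Then, uniformly in $\pi$,*

$$E|I|_\pi\le C\sqrt L\,\|\chi_{2L}\zeta\|_{L^2_TH^{1/2}}. \tag{14}$$

*Proof.* The integral converges absolutely, since $\bar\psi\nabla\zeta$ is integrable. Fix a component $I^j$.

Let $\tau$ be the first time at which $|I^j|$ attains its maximum, and let $\sigma$ be the sign of $I^j_\tau$. The corresponding selector satisfies $\int\Theta\,dI^j=\sup|I^j|$. For the sum of squares, take $(\theta_i)$ to be the normalised vector of increments of $I^j$, or zero if that vector vanishes.

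In both cases $g$ is real, and $\chi_{2L}=1$ near the support of $\chi_L$. Therefore

$$E\int_0^T\Theta\,dI^j=\ell\Big(\iint\overline{g\chi_L\psi}\ \partial_j(\chi_{2L}\zeta)\Big).$$

The derivative $\partial_j$ maps $H^{1/2}$ boundedly into $H^{-1/2}$, so (11) gives (14). ∎

## 3. The recoil dynamics of an arbitrary ensemble

### 3.1 Compactness of the path laws

Let finite-energy states $\psi_0^n$ converge to $\psi_0$ in $L^2$. Denote their Carlen laws by $P^n$, and their smoothed drifts (6) by $b^{n,\varepsilon}$. We claim that

$$\delta(\varepsilon):=\sup_n\,\sup_{L\ge1}L^{-1/2}\|\chi_{2L}(\psi^n-\psi^{n,\varepsilon})\|_{L^2_TH^{1/2}}\longrightarrow0\qquad(\varepsilon\downarrow0). \tag{15}$$

Consider the linear maps $f\mapsto L^{-1/2}\chi_{2L}(1-\eta_\varepsilon*)e^{-itH}f$ from $L^2$ to $L^2_TH^{1/2}$. They are uniformly bounded, by (9) and the identity $\chi_{2L}(\eta_\varepsilon*\varphi)=\chi_{2L}(\eta_\varepsilon*(\chi_{8L}\varphi))$. On a fixed finite-energy $f$ they are $O(\varepsilon^{1/2})$, uniformly in $L$. Such $f$ are dense, so the maps tend to zero uniformly on compact subsets of $L^2$. This proves (15).

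Under $P^n$, write

$$X_t=X_0+W_t+A_t^{n,\varepsilon}+R_t^{n,\varepsilon},\qquad A^{n,\varepsilon}_t=\int_0^tb^{n,\varepsilon}(r,X_r)\,dr.$$

Let $\tau_L$ be the first time at which $|X_t|\ge L$. Up to $\tau_L$, the remainder $R^{n,\varepsilon}$ equals the process $I$ of Proposition 3 with $\zeta=\psi^n-\psi^{n,\varepsilon}$, and

$$E^n|I|_\pi\le CL\,\delta(\varepsilon). \tag{16}$$

Markov's inequality and (6) give

$$P^n(\tau_L\le T)\le P^n(|X_0|>L/2)+\frac{C}{\varepsilon L}+C\delta(\varepsilon). \tag{17}$$

The initial densities converge in $L^1$. Choosing first $\varepsilon$ small and then $L$ large, we see that $\sup_nP^n(\tau_L\le T)\to0$ as $L\to\infty$.

Given $\alpha>0$, fix $L$ so that this supremum is below $\alpha$. Then choose a new $\varepsilon$ with $CL\delta(\varepsilon)<\alpha^2$. Outside an event of probability $2\alpha$, the path $X$ stays within $\alpha$ of $X_0+W+A^{n,\varepsilon}$ on $[0,T]$.

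For fixed $\varepsilon$, the laws of the latter processes are tight, because (6) bounds the second moment of the $H^1(0,T)$ norm of $A^{n,\varepsilon}$. Since $\alpha$ and $T$ are arbitrary, part 1 follows.

### 3.2 The limiting equation of motion

Suppose $P^n\to P$. Pass to a subsequence along which the pairs $(X,W)$ converge in law. The limit has densities $\rho_t$, since $\rho_t^n\to\rho_t$ in $L^1$.

For a bounded continuous functional $\Phi$ of $(X,W)$ up to time $s$, and for $t>s$, the identity

$$E^n\big[\Phi\,e^{ik\cdot(W_t-W_s)}\big]=e^{-|k|^2(t-s)/2}E^n\Phi$$

passes to the limit. Thus the limiting $W$ is a Brownian motion in the joint filtration.

Fix $\varepsilon$. The fluxes $\rho^nb^{n,\varepsilon}=\ell(\bar\psi^n\nabla\psi^{n,\varepsilon})$ converge to $\rho b^\varepsilon$ in $L^1([0,T]\times\mathbb R^d)$. For a continuous compactly supported vector field $c$, it follows that

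$$\limsup_nE^n\sup_{t\le T}\Big|A_t^{n,\varepsilon}-\int_0^tc(r,X_r)\,dr\Big|\le\iint\rho\,|b^\varepsilon-c|.$$

The same bound holds under $P$ for $A^\varepsilon_t=\int_0^tb^\varepsilon(r,X_r)\,dr$. The right side can be made arbitrarily small, and $\int c\,dr$ is a continuous functional of the path. Hence $(X,W,A^{n,\varepsilon})$ converges in law to $(X,W,A^\varepsilon)$.

Put $A=X-X_0-W$. The set $\{\sup_{t\le T}|X_t|<L\}$ is open, so lower semicontinuity and (16) give

$$E\Big[\,|A-A^\varepsilon|_\pi\,;\ \sup_{t\le T}|X_t|<L\Big]\le CL\,\delta(\varepsilon). \tag{18}$$

Letting $\varepsilon\downarrow0$ and then $L\to\infty$ proves (7). In particular $A$, and hence $W$, is adapted to the completed filtration of $X$. The pair $(X,W)$ was obtained without reference to $\eta$, so every mollifier gives the same $A$.

Each $A^\varepsilon$ is continuous and of bounded variation, and (18) is uniform in $\pi$. Therefore $\sum_i|A_{t_i}-A_{t_{i-1}}|^2\to0$ in probability as the mesh of $\pi$ tends to zero. The rough drift thus leaves the diffusion constant unchanged.

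### 3.3 The Markov property

Let $r<r'<T$. Let $F$ and $\tilde F$ be real continuous path functionals, bounded by one, which depend on times $\le r$ and $\ge r'$ respectively. Put $g_s^n=E^n[F\mid X_s=\cdot\,]$, and define $\tilde g^n_s$ likewise. Omit the index $n$ for the limit law $P$. Since $P^n$ is Markov,

$$E^n[F\tilde F]=\langle g^n_s\psi_s^n,\ \tilde g^n_s\psi^n_s\rangle,\qquad r<s<r'. \tag{19}$$

We show that $g^n\psi^n\to g\psi$ strongly in $L^2_TL^2$.

For fixed $s$, the measures $g^n_s\rho_s^n\,dx$ converge weakly to $g_s\rho_s\,dx$. Since $|g^n_s|\le1$ and $\rho^n_s\to\rho_s$ in $L^1$, we have $g_s^n\to g_s$ weak-$*$ in $L^\infty(\rho_s\,dx)$. Hence $g_s^n\psi_s^n\to g_s\psi_s$ weakly in $L^2$.

The operator $\varphi\mapsto\eta_\varepsilon*(\chi_L\varphi)$ is compact on $L^2$. After applying it, the convergence is strong for each $s$, and strong in $L^2_TL^2$ by dominated convergence.

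Lemma 2, with $\sigma=F$ and $\tau=T$, shows that removing the mollifier costs at most $C\sqrt{L\varepsilon}$, uniformly in $n$. The cutoff $\chi_L$ can be removed because $|g^n\psi^n|\le|\psi^n|$ and $\psi^n\to\psi$ in $L^2_TL^2$. This proves the strong convergence, and the same argument applies to $\tilde g^n$.

Integrate (19) over subintervals of $(r,r')$ and let $n\to\infty$. For almost every $s\in(r,r')$ we obtain

$$E[F\tilde F]=E\big[E(F\mid X_s)\,E(\tilde F\mid X_s)\big]. \tag{20}$$

Now let $r,r'$ be rational. Let $F$ and $\tilde F$ range over finite products of factors $f(X_q)$, with $q$ rational and $f$ in a countable dense subset of the unit ball of $C_0(\mathbb R^d)$. A single null set of times $s$ then serves for all choices.

By path continuity, the rational times below $s>0$ generate the whole past, including $X_s$. The rational times above $s$ generate the whole future. The monotone class theorem extends (20) to all bounded past and future functionals. This is the Markov property at $s$, and part 2 is proved.

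### 3.4 When the process is unique

We use a classical consequence of Girsanov's theorem [20, Prop. 5.3.10]:

> (U) Two weak solutions of $dX=b(t,X)\,dt+dW$ on $[a,T]$ have the same law if they have the same initial law and both satisfy $\int_a^T|b(t,X_t)|^2dt<\infty$ almost surely.

Assume $\nabla\psi\in L^2_{\rm loc}((0,\infty)\times\mathbb R^d)$. For $a>0$,

$$\int_a^T\!\!\int_{B_L}\rho\,|b^\varepsilon-b|^2\le2\int_a^T\!\!\int_{B_L}|\nabla\psi^\varepsilon-\nabla\psi|^2\longrightarrow0.$$

Continuous paths are bounded on $[a,T]$. Every recoil diffusion therefore solves (4) there, with $\int_a^T|b|^2dt<\infty$ almost surely and with initial density $\rho_a$. By (U), its law on $[a,T]$ is determined. Continuity at $t=0$ then determines the whole law.

For the Markov property at $s>0$, take a bounded past functional $F\ge0$ with mean one. Weight the law either by $F$ or by $E(F\mid X_s)$. Both weighted laws solve (4) after time $s$, and they give $X_s$ the same distribution. By (U) they agree on the future, which is the required property.

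Now let $\Omega=0$ and $U(t)=e^{it\Delta/2}$. Local smoothing [17] states that $|\nabla|^{1/2}U(t)f$ is locally square integrable in space-time for $f\in L^2$. It gives the hypothesis on $\nabla\psi$ when $\psi_0\in H^{1/2}$.

For the moment condition we use the pseudo-conformal identity, which follows from the Gaussian kernel of $U(t)$:

$$\check\psi(s,y):=s^{-d/2}e^{i|y|^2/2s}\,\overline{\psi(1/s,\,y/s)}=c_d\,\big(U(s)\overline{\hat\psi_0}\big)(y),\qquad|c_d|=1. \tag{21}$$

If $\int|x|\rho_0<\infty$, then $\hat\psi_0\in H^{1/2}$. Thus $\nabla\check\psi$ is locally square integrable, and by (21) so is $\nabla\psi$ for $t>0$.

For the generic statement, let $\psi_0^k\to\psi_0$ and $P_k\in\mathcal N(\psi_0^k)$. Choose finite-energy states within $1/k$ of $\psi^k_0$ whose Carlen laws are within $1/k$ of $P_k$ in the Prokhorov metric. By part 1, a subsequence of $(P_k)$ converges to a point of $\mathcal N(\psi_0)$. Hence $\operatorname{diam}\mathcal N(\psi_0)$ is upper semicontinuous in $\psi_0$.

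By the uniqueness just proved, this diameter vanishes on the dense set of finite-energy states. Its zero set is therefore a dense $G_\delta$. Part 3 is proved.

**Remark 2:** In particular, the Carlen law depends weakly continuously on a finite-energy state in the $L^2$ topology, even along sequences whose energies diverge.

### 3.5 Free motion: enhanced diffusion path by path

Let $\Omega=0$ and define $Y_s=sX_{1/s}$ for $s>0$.

First take $\psi_0$ in the Schwartz class. Apply (5) with $T=1/a$ and the time change $s\mapsto1/a-1/s$. For $s\ge a$ this gives

$$dY_s=\frac{Y_s-b_*(1/s,\,Y_s/s)}{s}\,ds+d\check W_s,$$

where $\check W$ is a Brownian motion by Lévy's theorem. By (21), this drift equals $\ell(\nabla\check\psi/\check\psi)$, and $Y_a$ has density $|\check\psi_a|^2$. By (U), the law of $Y$ on $(0,\infty)$ is the restriction of the Carlen law of $\overline{\hat\psi_0}$.

Now let $\psi_0$ be any state and $P\in\mathcal N(\psi_0)$. By Remark 2, $P$ is a limit of Carlen laws of Schwartz states $\psi_0^n\to\psi_0$. Their conjugated Fourier transforms also converge in $L^2$. By part 1, a subsequence of the corresponding Carlen laws converges to some $\check P\in\mathcal N(\overline{\hat\psi_0})$.

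The map $X\mapsto Y$ is continuous into $C((0,\infty);\mathbb R^d)$. Hence the law of $Y$ under $P$ is the restriction of $\check P$. Under $\check P$ the paths are continuous at $s=0$ and start with density $|\hat\psi_0|^2$. Consequently,

$$\lim_{t\to\infty}\frac{X_t}{t}=\lim_{s\downarrow0}Y_s \tag{22}$$

exists $P$-almost surely and has that density.

**Remark 3:** Take $d=1$, $\rho_0=1_{[-1/2,1/2]}$ and $S_0=0$. The mean square displacement is infinite for every $t>0$, so the law $\langle x^2\rangle\sim t^2$ of [1] cannot describe this ensemble. The Theorem nevertheless assigns it a unique Markov diffusion. Its asymptotic velocity has density $2\sin^2(p/2)/(\pi p^2)$.

### 3.6 Confining forces: absence of dispersion

If $\gamma>0$, then $H$ has the same domain as $H_0$, and so has compact resolvent. Expansion in eigenfunctions shows that the orbit $\{\psi_t\}$ is precompact in $L^2$. Hence

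$$\sup_tP(|X_t|>R)=\sup_t\int_{|x|>R}\rho_t\,dx\longrightarrow0\qquad(R\to\infty).$$

This completes the proof of the Theorem. ∎

For the harmonic force treated in [1], $\Omega_1$ is constant and $\rho_t$ has period $2\pi/\gamma$. The non-dispersive processes obtained there from Gaussian data thus exist for every initial ensemble.

## Appendix: Local smoothing in the oscillation norm

We prove Proposition 1. By Fatou's lemma, the $L^2_TZ$ norm is lower semicontinuous under $L^2$ convergence. At each step it therefore suffices to treat a dense set of $f$.

We use the following case of [18, Corollary 1.7], with $\alpha=d$ in the notation there.

**Du–Zhang estimate.** *Let $\hat f$ be supported in the unit ball and let $R\ge1$. Let $E$ be a union of lattice unit cubes in the ball of radius $R$ in $\mathbb R^{1+d}$, with at most $K_0r^d$ of them in any ball of radius $r\ge1$. Then, for every $\kappa>0$,*

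$$\|e^{it\Delta}f\|^2_{L^2(E)}\le C_{K_0,\kappa}\,R^{d/(d+1)+\kappa}\|f\|^2. \tag{23}$$

Rescaling time gives the same bound for $U(t)$. We choose $\kappa$ so that the exponent equals $1-\beta$, where $\beta=1/(d+2)$.

**Step 1: a supremum along lines.** Let $\phi=U(t)f$, with $\hat f$ supported in $|\xi|\le1/2$. Fix a Schwartz function $\theta$ on $\mathbb R^{1+d}$ with Fourier support in the ball of radius $1/2$ and with $|\theta|\ge1$ on $[0,2]^{1+d}$. For a cube $Q=z_Q+[0,R]^{1+d}$ with $R\ge1$, put $\theta_Q=\theta((\cdot-z_Q)/R)$. We claim that

$$\int_Q\,\sup_{0\le r\le R}|\phi(t,x+re_j)|^2\,dt\,dx\le CR^{1-\beta}\|\theta_Q\phi\|^2_{L^2(\mathbb R^{1+d})}. \tag{24}$$

By translation, assume $z_Q=0$. The space-time Fourier transform of $F=\theta_Q\phi$ is supported in $\{|\xi|\le1,\ |\omega+|\xi|^2/2|\le1/R\}$. Thus

$$F=\int_{|\lambda|\le1/R}e^{i\lambda t}U(t)f_\lambda\,d\lambda,\qquad\int\|f_\lambda\|^2d\lambda\le C\|F\|^2_{L^2(\mathbb R^{1+d})},$$

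where each $\hat f_\lambda$ is supported in the unit ball. For any $E$ as in (23), with radius $CR$, the Minkowski and Cauchy–Schwarz inequalities give

$$\|F\|^2_{L^2(E)}\le CR^{-\beta}\|F\|^2_{L^2(\mathbb R^{1+d})}. \tag{25}$$

Any fixed derivative of $F$ obeys the same bound, with the same right side, because the Fourier support is bounded.

Cover $[0,2R]^{1+d}$ by lattice unit cubes and group them into columns parallel to $e_j$. From each column choose a cube on which $\sup|F|$ is largest. The union $E$ of the chosen cubes has at most $Cr^d$ cubes in any ball of radius $r\ge1$.

The left side of (24) is at most $R\sum_{q\subset E}\sup_q|F|^2$. The Sobolev inequality on each unit cube $q$, followed by (25) for the derivatives of $F$, proves (24).

**Step 2: free evolution.** Write $f=\sum_Nf_N$, a finite sum over $N=1,2,4,\dots$ Here $\hat f_1$ is supported in $|\xi|\le1$, and $\hat f_N$ in $N/2<|\xi|\le N$ for $N\ge2$. Put $\phi_N=U(t)f_N$. For $N\ge2$,

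$$\int_{\mathbb R}\!\int(1+|x|/L)^{-2}|\phi_N|^2\,dx\,dt\le C\,\frac LN\,\|f_N\|^2. \tag{26}$$

To see this, split $f_N$ into $2d$ pieces, on each of which $\pm\xi_k\ge N/(2\sqrt d)$ for some fixed $k$ and sign. Change variables from $\xi_k$ to $|\xi|^2/2$ and use Plancherel's theorem. For each fixed $x_k$, the integral over the remaining variables is at most $CN^{-1}\|f_N\|^2$. Integrating the weight in $x_k$ gives (26).

Let $h\le1/N$. Then $\|O_h^j\varphi\|\le h\|\partial_j\varphi\|$ and (26) give

$$\|O^j_h(\chi_L\phi_N)\|^2_{L^2_TL^2}\le CLh^2N\|f_N\|^2.$$

For $N=1$ the same bound follows from unitarity.

Let $1/N<h\le1$. Rescale space by $2N$ and time by $4N^2$, and apply (24) with $R=2Nh$. Sum over those cubes of the $R$-lattice which, in the original variables, meet $\mathbb R\times B_{3L}$. This region contains the support of $O_h^j(\chi_L\phi_N)$. The cubes have spatial side $h\le L$, so $\sum_Q|\theta_Q|^2\le C(1+|x|/L)^{-2}$. By (26),

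$$\|O^j_h(\chi_L\phi_N)\|^2_{L^2_TL^2}\le C(Nh)^{1-\beta}\,\frac LN\,\|f_N\|^2.$$

With $k(s)=\min(s^{1/2},s^{-\beta/2})$, the two cases together read

$$\|O^j_h(\chi_L\phi_N)\|_{L^2_TL^2}\le C\sqrt{Lh}\;k(Nh)\,\|f_N\|.$$

Both $\sup_h\sum_Nk(Nh)$ and $\int_0^\infty k(s)\,ds/s$ are finite. Subadditivity of $O_h^j$ and Cauchy–Schwarz therefore give

$$\int_0^1\|O_h^j(\chi_LU(t)f)\|^2_{L^2_TL^2}\frac{dh}{h^2}\le CL\int_0^1\Big(\sum_Nk(Nh)\|f_N\|\Big)^2\frac{dh}h\le CL\|f\|^2.$$

The remaining term in (8) is bounded by unitarity. This proves (9) for $\Omega=0$.

**Step 3: the harmonic term.** Let $\gamma>0$, $0\le\gamma t\le\pi/3$ and $c=\cos\gamma t$. Mehler's formula gives

$$e^{-itH_0}f(x)=c^{-d/2}e^{-i\gamma|x|^2\tan(\gamma t)/2}\,\big(U(\gamma^{-1}\tan\gamma t)f\big)(x/c).$$

On the support of $\chi_L$ we may multiply the free solution by $\chi_{4L}$. The time change and its inverse have bounded derivatives. Dilations by factors in $[1/2,2]$ are bounded on $Z$, since $O^j_{2h}\varphi\le O^j_h\varphi+(O_h^j\varphi)(\cdot+he_j)$ for continuous $\varphi$.

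The product $\mu$ of $\chi_L$ and the phase factor satisfies $|\mu|\le1$ and $|\nabla\mu|\le CL$. Hence

$$O^j_h(\mu\varphi)\le O^j_h\varphi+C\min(1,Lh)|\varphi|,\qquad\|\mu\varphi\|_Z\le C\big(\|\varphi\|_Z+\sqrt L\,\|\varphi\|\big).$$

Step 2 now gives (9) for $H_0$ on this time interval. The group property extends it to $[0,T]$.

**Step 4: the perturbation.** For $f$ in the domain of $H$, put $\psi_t=e^{-itH}f$. Duhamel's formula reads

$$\psi_t=e^{-itH_0}f-i\int_0^te^{-i(t-s)H_0}\Omega_1\psi_s\,ds. \tag{27}$$

For $\tau\le1$, the quantity $m=\int_0^\tau\|\Omega_1\psi_t\|\,dt$ is finite. By (3) and (27), $m\le C\sqrt\tau\,(\|f\|+m)$. Thus $m\le\|f\|$ for a fixed small $\tau$, and iteration gives $\int_0^T\|\Omega_1\psi_t\|\,dt\le C\|f\|$.

Finally, apply Minkowski's inequality to (27), together with the estimate for $H_0$:

$$\|\chi_L\psi\|_{L^2_TZ}\le C\sqrt L\Big(\|f\|+\int_0^T\|\Omega_1\psi_s\|\,ds\Big)\le C\sqrt L\,\|f\|.\qquad∎$$

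## References

[1] P. Garbaczewski, *Perturbations of noise: the origins of isothermal flows*, arXiv preprint (1998); Phys. Rev. E **59** (1999) 1498.

[2] P. Garbaczewski and J.-P. Vigier, Phys. Rev. A **46** (1992) 4634.

[3] T. Kato and K. Yajima, Rev. Math. Phys. **1** (1989) 481.

[4] E. Nelson, *Quantum Fluctuations*, Princeton University Press, 1985.

[5] E. A. Carlen, *Conservative diffusions*, Commun. Math. Phys. **94** (1984) 293.

[6] H. Föllmer, *Time reversal on Wiener space*, Lecture Notes in Math. **1158** (1986) 119.

[7] W. A. Zheng, Ann. Inst. H. Poincaré Probab. Statist. **21** (1985) 103.

[8] P. Cattiaux and C. Léonard, Ann. Inst. H. Poincaré Probab. Statist. **30** (1994) 83.

[9] L. Borasi, F. C. De Vecchi and S. Ugolini, *A stochastic approach to time-dependent BEC*, arXiv:2506.20012.

[10] V. I. Bogachev, M. Röckner and S. V. Shaposhnikov, *On the Ambrosio–Figalli–Trevisan superposition principle for probability solutions to Fokker–Planck–Kolmogorov equations*, arXiv:1903.10834.

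[11] Z. Hao and X. Zhang, *SDEs with supercritical distributional drifts*, arXiv:2312.11145.

[12] L. Gräfner and N. Perkowski, *Weak well-posedness of energy solutions to singular SDEs with supercritical distributional drift*, arXiv:2407.09046.

[13] D. S. Shucker, J. Funct. Anal. **38** (1980) 146.

[14] E. A. Carlen, *Potential scattering in stochastic mechanics*, Ann. Inst. H. Poincaré Phys. Théor. **42** (1985) 407.

[15] A. Posilicano and S. Ugolini, *Scattering into cones and flux across surfaces in quantum mechanics: a pathwise probabilistic approach*, arXiv:math-ph/0207042.

[16] F. Flandoli and M. Romito, Probab. Theory Relat. Fields **140** (2008) 407.

[17] P. Constantin and J.-C. Saut, J. Amer. Math. Soc. **1** (1988) 413; P. Sjölin, Duke Math. J. **55** (1987) 699; L. Vega, Proc. Amer. Math. Soc. **102** (1988) 874.

[18] X. Du and R. Zhang, *Sharp $L^2$ estimates of the Schrödinger maximal function in higher dimensions*, Ann. of Math. **189** (2019) 837; arXiv:1805.02775.

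[19] T. J. Lyons and W. A. Zheng, Astérisque **157–158** (1988) 249.

[20] I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
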